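\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\sF}{\mathscr F}
\newcommand{\I}{\mathsf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\rmd}{\mathrm d}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{From Exclusion to Slow, Fast and Ultrafast Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

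\begin{document}

\begin{abstract}
For every real number $m$ and every dimension $d$, we construct a nearest-neighbour gradient exclusion process on the torus whose hydrodynamic equation is $\partial_t\rho=\nabla\cdot(\rho^{m-1}\nabla\rho)$. For $d=1$ and $m\in(0,2)$ it is the interpolating model of Gon\c calves, Nahum and Simon, up to a constant time change. The range now includes logarithmic diffusion ($m=0$) and ultrafast diffusion ($m<0$), where the diffusivity is not integrable at the origin. The initial profile is any measurable function with values in $[0,1]$, and it may vanish on open sets. We prove an algebraic rate of convergence in $H^{-1}$, uniformly in time and in the initial configuration. The proof combines the monotonicity of the equation with an estimate on the number of large empty windows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scientific context}
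A hydrodynamic limit identifies the partial differential equation that governs the density of a large system of interacting particles, see \cite{KL}. One can also start from the equation and ask which particle systems produce it. We study this question for the family
\begin{equation}\label{PDE}
\partial_t\rho=\nabla\cdot(\rho^{m-1}\nabla\rho),\qquad (t,u)\in\R_+\times\T^d,\qquad m\in\R,
\end{equation}
where $\T^d=\R^d/\Z^d$. It contains the porous medium equation ($m>1$), the heat equation ($m=1$), and the equations of fast ($0<m<1$), logarithmic ($m=0$) and ultrafast ($m<0$) diffusion.

Gon\c calves, Landim and Toninelli \cite{GLT} obtained the integers $m\geq2$ from kinetically constrained exclusion processes. Gon\c calves, Nahum and Simon \cite{GNS} superposed such processes with binomial weights, up to a cut-off $\ell_N\leq N$ that diverges with the size $N$ of the system. They proved the hydrodynamic limit for $d=1$ and $m\in(0,2)$. Still in dimension one, Nahum used the Bernstein models of \cite{N24} to reach all $m>1$ \cite{N25}, and then all positive, bounded and continuous diffusivities \cite{N26}. He also points out in \cite{N26} that the latter model can be run along each coordinate axis in higher dimensions. These results are qualitative. They all require the primitive of the diffusivity to be bounded, which excludes $m\leq0$.

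Other types of systems have also been used. Models with continuous spins give $m>1$ \cite{SU,ES,FIS}. Hern\'andez, Jara and Valentim \cite{HJV} obtained $m=-1$ in dimension one, for short times and smooth positive data, from a zero-range process at diverging density. Carlson, Grannan, Swindle and Tour \cite{CGST} derived diffusivities that are singular at a critical density from attractive systems of infinite range.

Here we derive \eqref{PDE} from nearest-neighbour exclusion processes for all $m\in\R$, all $d\geq1$ and all initial profiles.

\subsection{Construction of new models}
Take a finite window $A\subset\Z^d$ and a non-decreasing function $F$ of the number of particles in it. Shift $A$ by one lattice step, one site at a time. The variation of $F$ then becomes a telescoping sum of nearest-neighbour currents with non-negative rates, and these rates define a gradient model. In dimension one such models are combinations of those of \cite{N24}.

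Following \cite{GNS}, we superpose windows of $k=1,\dots,\ell$ sites, with weights given by a binomial series. After division by $m$, the weights of \cite{GNS} are positive for all $m<1$, and we use them in that whole range. In dimension $d\geq2$ our windows are almost cubes, and the same window serves for all directions. As a result, the leading term of the drift involves a test function only through its Laplacian.

\subsection{Main result and strategy}
Let $\eta_t$ be the process in the diffusive time scale, seen as a step function on $\T^d$, and let $S_t$ be the solution semigroup of \eqref{PDE}. Theorem \ref{th:rate} gives constants $C,\gamma>0$ such that, for all $1\leq\ell<N$,
\[
\sup_{\xi}\ \sup_{t\geq0}\ \E_\xi\|\eta_t-S_t\xi\|_{-1}^2\leq C\ell^{-\gamma},
\]
where $\xi$ runs over all initial configurations. The hydrodynamic limit, Theorem \ref{th:hydro}, follows. It contains the main theorem of \cite{GNS}.

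We differentiate a smoothed $H^{-1}$ distance between the configuration and a positive solution of \eqref{PDE}. The contraction property in $H^{-1}$ goes back to Brezis \cite{Br}, and related quadratic functionals have been used for particle systems in \cite{Var,SU,FIS,GOVW}. The short windows are handled by a one-block estimate in the spirit of \cite{GPV}, made quantitative by a spectral gap as in \cite{HJV}. No two-blocks estimate is needed. For rates of convergence in models with non-degenerate diffusivity, see \cite{MM,FGW}.

The main difficulty is the contribution of long windows when $m\leq0$. The rates are then as large as $\ell^{1-m}$, the sum of the weights diverges, and the long windows are active wherever the initial profile vanishes. We use two arguments.

First, an empty window can increase the $H^{-1}$ distance, at leading order, only if there are particles close to it. The gradient identity allows us to slide the window towards such a particle at a cost controlled by the entropy production. This shows that these windows are rare. It also bounds the time integral of the total jump rate.

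Second, in dimension one the windows may have macroscopic length, and the leading order is no longer enough. There we replace the position of each particle by an average of the positions of consecutive particles. This removes the second-order terms created by fast isolated particles.

\subsection{Extensions and future work}
When $d\geq2$ we allow many more than $N$ windows. For $m>0$ the only condition is that they fit in the torus, while for $m\leq0$ we need $\ell=o(N^d)$. The case $d\geq2$, $m\leq0$ with $\ell$ of order $N^d$ is not covered. We also do not treat the variant in which the one-dimensional model is run along each axis. The exponent $\gamma$ produced by the proof is small, and we make no claim of optimality.

\subsection{Outline of the paper}
Section \ref{sec:models} defines the models and states the results, which are proved in Section \ref{sec:proof}. That proof uses the replacement lemmas of Section \ref{sec:replace} and the estimate on empty windows of Section \ref{sec:energy}. Appendix \ref{app:weights} deals with the weights and Appendix \ref{app:PDE} with the equation.

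\section{Microscopic models and main result}\label{sec:models}

Let $N\geq2$, $\T_N^d=(\Z/N\Z)^d$ and $\Omega_N=\{0,1\}^{\T_N^d}$. For a set of sites $A$ we write $\eta(A)=\sum_{y\in A}\eta(y)$. The canonical basis is $e_1,\dots,e_d$, and $Q_n=\{0,\dots,n-1\}^d$. We fix an integer cut-off
\[
1\leq\ell\leq(N-1)^d .
\]

\subsection{Window dynamics}
Enumerate $\{0,1,2,\dots\}^d$ in order of non-decreasing supremum norm, and let $A_k$ be the set of the first $k$ points. Thus $Q_n\subset A_k\subset Q_{n+1}$ when $n^d\leq k\leq(n+1)^d$. For $k\leq\ell$, the set $A_k\cup(A_k+e_i)$ projects injectively onto its image in $\T^d_N$.

Let $\prec_i$ be the lexicographic order on $\Z^d$ in which the $i$-th coordinate is read last. It is translation invariant, and $z+e_i$ is the immediate successor of $z$. For $z\in A_k$ put
\[
V_{k,z,i}=\{y\in A_k:\ y\prec_i z\}\cup\{y+e_i:\ y\in A_k,\ y\succ_i z\}.
\]
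This set has $k-1$ points and contains neither $z$ nor $z+e_i$. Moreover,
\begin{equation}\label{Vcontains}
V_{k,z,i}\supset\big(A_k\cap(A_k+e_i)\big)\setminus\{z,z+e_i\}.
\end{equation}

\begin{Def}[Window dynamics]\label{def:window}
For $k\leq\ell$ let $F_k:\{0,\dots,k\}\to\R$ be non-decreasing, and put $f_k(j)=F_k(j+1)-F_k(j)$. A \emph{move} is a quadruple $\alpha=(k,x,z,i)$ with $k\leq\ell$, $x\in\T_N^d$, $z\in A_k$ and $1\leq i\leq d$. Its bond is $\{x+z,x+z+e_i\}$, and $\eta^\alpha$ is obtained from $\eta$ by exchanging the values on this bond. Its current is
\[
q_\alpha(\eta)=f_k\big(\eta(x+V_{k,z,i})\big)\big(\eta(x+z)-\eta(x+z+e_i)\big).
\]
For $g:\Omega_N\to\R$ we set
\[
\cL^kg(\eta)=\sum_{x,z,i}|q_\alpha(\eta)|\big(g(\eta^\alpha)-g(\eta)\big),\qquad \cL_N=\sum_{k=1}^{\ell}\cL^k .
\]
We write $\cL^{\leq K}$ and $\cL^{>K}$ for the partial sums over $k\leq K$ and $K<k\leq\ell$.
\end{Def}

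Since $q_\alpha(\eta^\alpha)=-q_\alpha(\eta)$, the operator $\cL_N$ generates a nearest-neighbour exclusion process that is reversible for every homogeneous Bernoulli measure.

\begin{Lemma}[Gradient property]\label{lem:grad}
For all $k,x,i$,
\[
\sum_{z\in A_k}q_{k,x,z,i}(\eta)=F_k\big(\eta(x+A_k)\big)-F_k\big(\eta(x+e_i+A_k)\big).
\]
\end{Lemma}

\begin{proof}
Let $V_z^-=V_{k,z,i}\cup\{z\}$ and $V_z^+=V_{k,z,i}\cup\{z+e_i\}$. Then $q_{k,x,z,i}=F_k(\eta(x+V_z^-))-F_k(\eta(x+V_z^+))$. If $z'$ is the predecessor of $z$ in $A_k$, then $V_z^+=V_{z'}^-$. Also $V_z^-=A_k$ for the last $z$, and $V_z^+=A_k+e_i$ for the first. The sum telescopes.
\end{proof}

\subsection{The interpolating model}
We write \eqref{PDE} as $\partial_t\rho=\Delta\Phi(\rho)$, where
\[
\Phi(\rho)=\frac{\rho^m}{m}\quad(m>1),\qquad \Phi(\rho)=\frac{\rho^m-1}{m}\quad(m\leq1,\ m\neq0),\qquad \Phi(\rho)=\log\rho\quad(m=0).
\]

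\begin{Def}[Interpolating model]\label{def:model}
For $m\leq1$, take
\[
w_k=\frac1k\left|\binom{m-1}{k-1}\right|,\qquad F_k(j)=-w_k\one_{\{j=0\}}\qquad(k\geq1).
\]
For $m>1$, fix an integer $r>m-1$. Take $w_k=0$ for $k\leq r$,
\[
w_k=\frac{m-1}{rk}\binom{k-1}{r}^{-1}\left|\binom{m-1-r}{k-1-r}\right|\quad(k>r),\qquad \delta_\ell=\sum_{k>\ell}kw_k,
\]
and set $F_1(j)=\delta_\ell\, j$ and $F_k(j)=w_k(j-r)_+$ for $k\geq2$.
\end{Def}

Thus, for $m\leq1$, a move has rate $w_k$ when $x+V_{k,z,i}$ is empty. For $m>1$ and $k\geq2$, it has rate $w_k$ when this set holds at least $r$ particles. From now on $C,c,\gamma$ denote positive constants that depend only on $d$, $m$ and $r$, and may change from line to line. The next lemma is proved in Appendix \ref{app:weights}.

\begin{Lemma}[Weights]\label{lem:weights}
We have $ck^{-m-1}\leq w_k\leq Ck^{-m-1}$ for all $k\geq1$ if $m<1$, and for all $k>r$ if $m>1$. For $\rho\in(0,1]$,
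\begin{align*}
\sum_{k\geq1}kw_k(1-\rho)^{k-1}&=\rho^{m-1},& -\sum_{k\geq1}w_k(1-\rho)^k&=\Phi(\rho)&&(m\leq1),\\
\sum_{k\geq1}kw_k\PP\big(\Bin(k-1,\rho)\geq r\big)&=\rho^{m-1},& \sum_{k\geq1}w_k\E\big(\Bin(k,\rho)-r\big)_+&=\Phi(\rho)&&(m>1).
\end{align*}
\end{Lemma}

\begin{Rem}[Relation with earlier models]
Let $d=1$. Then $V_{k,z,1}=\{0,\dots,k\}\setminus\{z,z+1\}$. For $m\in(0,1)$ we have $mw_k=|\binom mk|$, so $m\cL_N$ is the generator of \cite{GNS}. The same holds for $m\in(1,2)$ and $r=1$, because then $mw_k=|\binom mk|$ for $k\geq2$ and $\delta_\ell=1-\sum_{k\leq\ell}kw_k$. The value $\ell=N$ is also allowed in \cite{GNS}. It gives the same process as $\ell=N-1$, except in the trivial case of a single particle.

For fixed $r<\ell$, the rates are continuous in $m\in(-\infty,r+1)$. At $m=1$ we get the symmetric simple exclusion process. As $m\uparrow r+1$ we get, up to a constant factor, the one-dimensional model of \cite{GLT} with exponent $r+1$.
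\end{Rem}

\subsection{Properties of the rates}
We measure the total jump rate and the size of the functions $F_k$ by
\[
R_k=N^{-d}\sum_{x,z,i}|q_{k,x,z,i}|,\qquad R=\sum_{k\leq\ell}R_k,\qquad W=N^{-d}\sum_{x}\sum_{k\leq\ell}\big|F_k(\eta(x+A_k))\big|.
\]

\begin{Lemma}[Bounds on the rates]\label{lem:rates}\
\begin{enumerate}[(i)]
\item If $m\leq1$, then $\sum_{z}|q_{k,x,z,i}|\leq2w_k$.
\item If $m>0$, then $W+R\leq C$ and $\sum_{K<k\leq\ell}(\max|F_k|+R_k)\leq CK^{-\gamma}$ for all $K\geq1$.
\item Let $\Lambda$ be a cube of side $n<N$. If $m>1$, assume that $\eta(\Lambda)>r$. Then each bond of $\Lambda$ that holds exactly one particle is exchanged at rate at least $cn^{-d(|m|+1)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $q_{k,x,z,i}\neq0$, then either $x+z$ is the first occupied site of $x+A_k$, or $x+z+e_i$ is the last occupied site of $x+e_i+A_k$. This leaves at most two values of $z$.

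(ii) For $0<m\leq1$ we have $\max|F_k|+R_k\leq Cw_k$ by (i). For $m>1$ and $k\geq2$ the same quantity is at most $Ckw_k$, and $\delta_\ell\leq1$. Now use Lemma \ref{lem:weights}, noting that $w_k=0$ for $k\geq2$ when $m=1$.

(iii) For $m\leq1$, the generator $\cL^1$ already gives rate $1$. For $m>1$, put $k=(2n+1)^d>r$. If $k>\ell$, then $\cL^1$ gives rate $\delta_\ell\geq w_k$. If $k\leq\ell$, consider the move $(k,x,z,i)$ with the given bond and $z=(n,\dots,n)$. By \eqref{Vcontains}, the set $x+V_{k,z,i}$ contains all of $\Lambda$ except the bond. It therefore holds at least $r$ particles, and this move has rate $w_k$.
\end{proof}

\subsection{Main result}
Let $\cX$ be the set of measurable functions $\T^d\to[0,1]$. We regard $\eta\in\Omega_N$ as the element $u\mapsto\eta(\lfloor Nu\rfloor)$ of $\cX$. We write $\inner{\cdot,\cdot}$ for the product of $L^2(\T^d)$, $\bar g=\int g$ for the mass of $g$, and
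\[
\|g\|_{-1}^2=\sum_{n\in\Z^d\setminus\{0\}}\frac{|\hat g(n)|^2}{4\pi^2|n|^2}\leq\|g\|_{L^2}^2 .
\]

\begin{Def}[Weak solutions]\label{def:weak}
Let $\rho^{\rm ini}\in\cX$ have positive mass. A measurable function $\rho:\R_+\times\T^d\to[0,1]$ is a weak solution of \eqref{PDE} with initial condition $\rho^{\rm ini}$ if $\Phi(\rho)\in L^1([0,T]\times\T^d)$ for all $T$, and
\[
\inner{\rho_t,G}=\inner{\rho^{\rm ini},G}+\int_0^t\inner{\Phi(\rho_s),\Delta G}\,\rmd s\qquad\text{for all }t\geq0,\ G\in C^2(\T^d).
\]
\end{Def}

By Proposition \ref{prop:PDE} there is exactly one weak solution, which we denote by $S_t\rho^{\rm ini}$. We put $S_t0=0$. After the time change $t\mapsto t/m$, the solutions of \cite{GNS} satisfy Definition \ref{def:weak}, so they coincide with ours.

Let $(\eta_t)_{t\geq0}$ be the process generated by $N^2\cL_N$, for the model of Definition \ref{def:model}. Set
\[
\vartheta=\begin{cases}\ell^{-1}&\text{if }d=1\text{ or }m>0,\\ \max\{\ell^{-1},\ell N^{-d}\}&\text{if }d\geq2\text{ and }m\leq0.\end{cases}
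\]
In all cases, $\vartheta=\ell^{-1}$ when $\ell\leq N$.

\begin{Th}[Quantitative hydrodynamic limit]\label{th:rate}
Let $d\geq1$ and $m\in\R$. There exist $C,\gamma>0$ such that, for all $N\geq2$ and $1\leq\ell\leq(N-1)^d$,
\[
\max_{\xi\in\Omega_N}\ \sup_{t\geq0}\ \E_\xi\|\eta_t-S_t\xi\|_{-1}^2\leq C\vartheta^\gamma .
\]
\end{Th}

Let $\pi_t^N=N^{-d}\sum_x\eta_t(x)\delta_{x/N}$ be the empirical measure. A sequence of initial laws $\mu_N$ is \emph{associated} with $\rho^{\rm ini}$ if $\pi_0^N(G)\to\inner{\rho^{\rm ini},G}$ in probability for every $G\in C(\T^d)$.

\begin{Th}[Hydrodynamic limit]\label{th:hydro}
Let $d\geq1$, $m\in\R$, and let $\ell=\ell_N\leq(N-1)^d$ tend to infinity. If $d\geq2$ and $m\leq0$, assume also that $\ell_N=o(N^d)$. Let $\mu_N$ be associated with $\rho^{\rm ini}\in\cX$. Then, for all $T,\delta>0$ and $G\in C(\T^d)$,
\[
\lim_{N\to\infty}\PP_{\mu_N}\Big(\sup_{t\leq T}\big|\pi_t^N(G)-\inner{S_t\rho^{\rm ini},G}\big|>\delta\Big)=0 .
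\]
\end{Th}

\section{Proof of Theorems \ref{th:rate} and \ref{th:hydro}}\label{sec:proof}

Both theorems follow from an estimate on a finite time interval.

\begin{Prop}\label{prop:finite}
For all $\beta\in(0,1]$, $T\geq1$, $t\leq T$ and $\xi\in\Omega_N$,
\[
\E_\xi\|\eta_t-S_t\xi\|_{-1}^2\leq C\beta+CT\beta^{-C}\vartheta^\gamma .
\]
\end{Prop}

We prove it in Subsections \ref{ss:functional}--\ref{ss:1d}. If $\bar\xi<\beta$, the left-hand side is at most $2\beta$ by conservation of mass. We therefore assume that $\bar\xi\geq\beta$. Since $\vartheta\geq N^{-d}$, we may also assume that $N$ is large. For a function $X_s(\eta)$ we write
\begin{equation}\label{defI}
\I[X]=\int_0^t\E_\xi[X_s(\eta_s)]\,\rmd s .
\end{equation}
Lemma \ref{lem:rates}(ii) for $m>0$, and Proposition \ref{prop:energy} for $m\leq0$, give
\begin{equation}\label{apriori}
\I[1+W+R]\leq CT\beta^{-C}.
\end{equation}

We use a smoothing scale $L$, and a threshold $K$ between short and long windows:
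\[
\nu=2+d(|m|+2),\qquad L=\lfloor N^{1/(2\nu)}\rfloor,\qquad K=\min\{\ell,\lfloor L^{1/(4\nu)}\rfloor\},\qquad\eps=L/N .
\]
We call a quantity \emph{small} if it is bounded above by $CT\beta^{-C}\vartheta^\gamma$. Any fixed negative power of $K$, $L$ or $N$ is small. It stays small after multiplication by the left-hand side of \eqref{apriori} or by its square root.

\subsection{The Lyapunov functional}\label{ss:functional}
Let $v_s=S_s((1-\beta)\xi+\beta\bar\xi)$. By Proposition \ref{prop:PDE}, it has mass $\bar\xi$ and satisfies
\[
\beta^2\leq v_s\leq1,\qquad\|v_s-S_s\xi\|_{-1}\leq\beta .
\]
Fix a smooth even probability density $\varphi$ supported in $[-1,1]^d$, and let $\phi=\eps^{-d}\varphi(\cdot/\eps)$. For $\varrho\in\cX$ of mass $\bar\xi$, define
\[
\sF_s(\varrho)=\tfrac12\|\phi*\varrho-v_s\|_{-1}^2,\qquad G_s^\varrho=\phi*(-\Delta)^{-1}(\phi*\varrho-v_s).
\]
We usually omit $s$, and we write $G=G^\eta$. Expanding the square and using \eqref{identity}, we have
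\begin{gather}
\sF(\varrho+\zeta)-\sF(\varrho)=\inner{\zeta,G^\varrho}+\tfrac12\|\phi*\zeta\|_{-1}^2,\label{expand}\\
\partial_s\sF(\varrho)=\inner{\phi*\varrho-v,\Phi(v)},\qquad \Delta G^\varrho=\phi*v-\phi*\phi*\varrho\in[-1,1].\label{derivs}
\end{gather}
Since $|1-\hat\phi(n)|\leq C\eps|n|$, we have $\|\varrho-\phi*\varrho\|_{-1}\leq C\eps$. Hence $\sF_0(\xi)\leq C(\beta^2+\eps^2)$, and Proposition \ref{prop:finite} follows once we show that
\begin{equation}\label{goal}
\E_\xi\sF_t(\eta_t)-\sF_0(\xi)=\I\big[(\partial_s+N^2\cL_N)\sF\big]\quad\text{is small.}
\end{equation}

\begin{Lemma}\label{lem:G}
We have $|\nabla G^\varrho(u)-\nabla G^\varrho(u')|\leq C|u-u'|^{1/2}$ and $\|\nabla^3G^\varrho\|_\infty\leq C\eps^{-1}\log N$. If
\begin{equation}\label{dipole}
|\hat\zeta(n)|\leq2\pi|n|N^{-d-1}\quad\text{for all }n\in\Z^d,
\end{equation}
then $\|\phi*\zeta\|_{-1}^2\leq CN^{-d-2}L^{-d}$ and $\|\nabla G^{\varrho+\zeta}-\nabla G^\varrho\|_\infty\leq CN^{-1}L^{-d}$.
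\end{Lemma}

\begin{proof}
The derivatives of order $j=1,2$ of the Green function of $\T^d$ are bounded by $C|u|^{2-d-j}$ away from $0$. Splitting the convolution at distance $2|u-u'|$ gives the classical fact that $\nabla(-\Delta)^{-1}g$ has modulus of continuity $Ca\log(e+1/a)$ at distance $a$, whenever $|g|\leq1$ and $\bar g=0$. This implies the first bound. The second follows on putting two derivatives on $\phi$, because $\int\nabla^2\phi=0$ and $\|\nabla^2\phi\|_{L^1}\leq C\eps^{-2}$. The last two follow from \eqref{dipole} and $\sum_n|\hat\phi(n)|^2\leq CN^dL^{-d}$.
\end{proof}

For $J\leq\ell$, let $h_J(u)=\sum_{k\leq J}F_k(\eta(\lfloor Nu\rfloor+A_k))$.

\begin{Lemma}[Action of the generator]\label{lem:gen}
For every $J\leq\ell$,
\[
\Big|\I\big[N^2\cL^{\leq J}\sF-\inner{h_J,\Delta G}\big]\Big|\leq C\,\frac{\log N}{L}\,\I[W+R]+C\,\I\Big[\sum_{k\leq J}\frac{k^{1/d}}{N}R_k\Big]^{1/2}.
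\]
\end{Lemma}

\begin{proof}
Let $g_i(x)$ be the average of $N(G(u+e_i/N)-G(u))$ over the cell $\{u:\lfloor Nu\rfloor=x\}$. The function $\zeta=\eta^\alpha-\eta$ satisfies \eqref{dipole}. By \eqref{expand} and Lemma \ref{lem:G},
\[
N^2\cL^{\leq J}\sF=N^{1-d}\sum_{\alpha:\,k\leq J}g_i(x+z)\,q_\alpha+O(L^{-d}R).
\]
Write $g_i(x+z)=g_i(x)+a_\alpha$. By Lemma \ref{lem:grad} and a summation by parts, the terms $g_i(x)$ contribute $\inner{h_J,\Delta^NG}$, where
\[
\Delta^NG(u)=N^2\sum_i\big(G(u+e_i/N)+G(u-e_i/N)-2G(u)\big).
\]
Lemma \ref{lem:G} gives $\|\Delta^NG-\Delta G\|_\infty\leq CL^{-1}\log N$, and $\|h_J\|_{L^1}\leq W$.

The same lemma gives $a_\alpha^2\leq Ck^{1/d}/N$ and $|a_\alpha(\eta)-a_\alpha(\eta^\alpha)|\leq CN^{-1}L^{-d}$. We may thus replace $a_\alpha(\eta)$ by $\frac12(a_\alpha(\eta)+a_\alpha(\eta^\alpha))$ with an error $O(L^{-d}R)$. Lemma \ref{lem:ibp} bounds the resulting sum.
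\end{proof}

\subsection{Short windows}
The polynomial $\Phi_K(\rho)=\sum_{k\leq K}\E F_k(\Bin(k,\rho))$ is non-decreasing on $[0,1]$. By Lemma \ref{lem:weights}, the difference $|\Phi-\Phi_K|$ is bounded on $[\beta^2,1]$ by $K^{-1}\beta^{2m-2}$ if $m\leq1$, and by $CK^{1-m}$ if $m>1$. By \eqref{derivs} and the monotonicity of $\Phi_K$,
\begin{align*}
\partial_s\sF+\inner{h_K,\Delta G}&=\inner{\phi*\eta-v,\ \Phi(v)-\phi*h_K}\\
&\leq\sup_{[\beta^2,1]}|\Phi-\Phi_K|+\|\Phi_K(\phi*\eta)-\phi*h_K\|_{L^1}.
\end{align*}
With our choice of $K$ and $L$, Lemma \ref{lem:oneblock} bounds $\I$ of the last term by $C(TL^{-1/4}+N^{-1})$. Therefore
\begin{equation}\label{short}
\I\big[\partial_s\sF+\inner{h_K,\Delta G}\big]\quad\text{is small.}
\end{equation}

\subsection{Long windows when \texorpdfstring{$m>0$ or $d\geq2$}{m>0 or d>1}}
Apply Lemma \ref{lem:gen} with $J=\ell$. In view of \eqref{apriori} and \eqref{short}, it is enough for \eqref{goal} that
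\[
E_1=\I\big[\inner{h_\ell-h_K,\Delta G}\big]\qquad\text{and}\qquad E_2=\I\Big[\sum_{k\leq\ell}\frac{k^{1/d}}{N}R_k\Big]
\]
be small.

\smallskip
$\bullet$ \textsc{Case $m>0$.} Lemma \ref{lem:rates}(ii) gives $E_1\leq CTK^{-\gamma}$ and $E_2\leq CT(K/N+K^{-\gamma})$.

\smallskip
$\bullet$ \textsc{Case $m\leq0$ and $d\geq2$.} Here $E_2\leq\vartheta^{1/d}\,\I[R]$ is small. For $E_1$, define
\begin{equation}\label{defP}
P_k(y)=N^{-d}\sum_x\eta(x+y)\one_{\{\eta(x+A_k)=0\}}.
\end{equation}
We have $h_\ell-h_K\leq0$ and $\Delta G\geq-\phi*\phi*\eta$. Hence
\[
\inner{h_\ell-h_K,\Delta G}\leq\inner{h_K-h_\ell,\phi*\phi*\eta}=\sum_yp(y)\sum_{K<k\leq\ell}w_kP_k(y),
\]
where $p$ is a deterministic probability vector supported in $\{|y|_1\leq CL\}$. Proposition \ref{prop:energy} now gives
\[
E_1\leq CK^{-1/d}\,\I[1+W]+C\eps\,\I[R]^{1/2},
\]
which is small.

\subsection{Long windows when \texorpdfstring{$m\leq0$ and $d=1$}{m is non-positive and d=1}}\label{ss:1d}
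Now $\ell$ may be of order $N$, and the previous bound on $E_2$ is of no use. We modify the functional. Let
\[
B=\lceil LK^{-1/2}\rceil,\qquad\text{so that}\qquad\sqrt L\leq B\leq L,\quad L/B\leq\sqrt K,\quad B/L\leq2/\sqrt K .
\]
Let $n=N\bar\xi$ be the number of particles. We may assume that $n\geq2B$. Indeed, otherwise $\beta<2L/N$, so $\beta^{-1}\vartheta^{1/2}\geq1/2$ and Proposition \ref{prop:finite} is trivial.

Extend $\eta$ periodically to $\Z$, and list its particles in increasing order as $(x_j)_{j\in\Z}$. Then $x_{j+n}=x_j+N$. Put
\[
b_j=x_{j+1}-x_j-1,\qquad \tilde x_j=\frac1B\sum_{i=0}^{B-1}x_{j+i},\qquad I_j=\Big[\frac{\tilde x_j}{N},\frac{\tilde x_j+1}{N}\Big),\qquad\tilde\eta=\sum_{j\in\Z}\one_{I_j}.
\]
The intervals $I_j$ are disjoint. Thus $\tilde\eta$ is an element of $\cX$ of mass $\bar\xi$, and it does not depend on the labelling. Define $\tilde\sF(\eta)=\sF(\tilde\eta)$ and $\tilde G=G^{\tilde\eta}$.

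\smallskip
\emph{Step 1: the two functionals are close.} The periodic function
\[
\Theta(u)=\sum_{j\in\Z}\int_{-\infty}^u\big(\one_{[x_j/N,(x_j+1)/N)}-\one_{I_j}\big)
\]
is a primitive of $\eta-\tilde\eta$. Its $j$-th term lies in $[0,1/N]$ and vanishes unless $x_j<Nu<x_{j+B}$. Hence $0\leq\Theta\leq B/N$, and in particular $\|\phi*(\eta-\tilde\eta)\|_\infty\leq CB/L$. It follows that
\begin{equation}\label{close}
|\tilde\sF-\sF|\leq\frac{CB}{N},\qquad\|\tilde G'-G'\|_\infty\leq\frac BN,\qquad|\partial_s(\tilde\sF-\sF)|\leq C\beta^{-C}K^{-1/2}.
\end{equation}
By the first bound, it is enough to prove \eqref{goal} for $\tilde\sF$. We write
\[
(\partial_s+N^2\cL_N)\tilde\sF=(\partial_s+N^2\cL^{\leq K})\sF+\partial_s(\tilde\sF-\sF)+N^2\cL^{\leq K}(\tilde\sF-\sF)+N^2\cL^{>K}\tilde\sF .
\]
After applying $\I$, the first term is small by \eqref{short} and Lemma \ref{lem:gen} with $J=K$. The second is small by \eqref{close}. It remains to treat the last two.

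\smallskip
\emph{Step 2: the effect of one jump.} When particle $j$ jumps by $\sigma=\pm1$, the $B$ intervals $I_{j-B+1},\dots,I_j$ are shifted by $\sigma/(NB)$. The variation of $\tilde\eta$ therefore satisfies \eqref{dipole}. By \eqref{expand}, Lemma \ref{lem:G} and $|\tilde G''|\leq1$, the variation of $\tilde\sF$ is
\begin{equation}\label{onejump}
\frac{\sigma\Gamma_j}{N^2}+O\Big(\frac1{N^3B}\Big),\qquad\text{where}\quad\Gamma_j=\frac1B\sum_{i=j-B+1}^{j}\tilde g_i,\quad\tilde g_i=N\int_{I_i}\tilde G' .
\end{equation}
In the same way, the variation of $\sF$ is $\sigma N^{-2}G'(x_j/N)+O(N^{-3})$.

\smallskip
\emph{Step 3: short windows.} Let $D=\tilde\sF-\sF$. Then $N^2\cL^{\leq K}D=\sum_{\alpha:\,k\leq K}a_\alpha q_\alpha$, where
\[
a_\alpha(\eta)=N^2\big(\eta(x+z)-\eta(x+z+1)\big)\big(D(\eta^\alpha)-D(\eta)\big)=a_\alpha(\eta^\alpha).
\]
Put $\lambda_j=(x_{j+B}-x_{j-B})/N$. Then $2B/N\leq\lambda_j\leq1$ and $\sum_{j=1}^n\lambda_j=2B$. The intervals that enter $\Gamma_j$ lie in $[x_{j-B}/N,x_{j+B}/N]$. By Step 2 and \eqref{close}, we get $|a_\alpha|\leq C\lambda_j$ whenever $\alpha$ moves particle $j$. The total jump rate of a particle under $\cL^{\leq K}$ is at most $2\sum_{k\leq K}kw_k\leq CK^\nu\leq CL$. Hence
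\[
N^{-1}\sum_{\alpha:\,k\leq K}a_\alpha^2|q_\alpha|\leq\frac{CL}{N}\sum_{j=1}^n\lambda_j\leq\frac{CL^2}{N}\leq CN^{-1/2}.
\]
By Lemma \ref{lem:ibp}, $\I[N^2\cL^{\leq K}D]$ is small.

\smallskip
\emph{Step 4: long windows.} Under $\cL^k$, particle $j$ jumps to the right at rate
\[
w_k\,\#\{0\leq z\leq k-1:\ z\leq b_{j-1},\ k-z\leq b_j\}.
\]
Its rate to the left is the same expression with $1\leq z\leq k$. Its drift under $\cL^{>K}$ is therefore $U(b_j)-U(b_{j-1})$, where $U(b)=\sum_{K<k\leq\ell}w_k\one_{\{k\leq b\}}\geq0$. By \eqref{onejump} and a summation by parts,
\begin{equation}\label{long1d}
N^2\cL^{>K}\tilde\sF=-\sum_{j=1}^n(\Gamma_{j+1}-\Gamma_j)U(b_j)+O(R/B).
\end{equation}
Now $B(\Gamma_{j+1}-\Gamma_j)=\tilde g_{j+1}-\tilde g_{j+1-B}$ is the average, over $u\in[0,1/N)$, of the integral of $\tilde G''$ on $u+[\tilde x_{j+1-B}/N,\tilde x_{j+1}/N]$. The integral of $\tilde\eta$ on this interval is $B/N$. Since $\tilde G''\geq-\phi*\phi*\tilde\eta$ and $\phi*\phi$ is supported in $[-2\eps,2\eps]$, we obtain
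\[
\Gamma_{j+1}-\Gamma_j\geq-\frac1B\Big(\frac BN+4\eps\Big)\geq-\frac{5\sqrt K}{N}.
\]
On the other hand, Lemma \ref{lem:count} gives
\[
\frac1N\sum_{j=1}^nU(b_j)=\sum_{K<k\leq\ell}w_kP_k(-1)\leq\frac CK(1+W).
\]
So \eqref{long1d} is at most $CK^{-1/2}(1+W)+CL^{-1/2}R$, and $\I[N^2\cL^{>K}\tilde\sF]$ is small. This completes the proof of Proposition \ref{prop:finite}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:rate}]
If $t>T$, we apply Proposition \ref{prop:finite} from the configuration $\eta_{t-T}$, using the Markov property. By Proposition \ref{prop:PDE}(iii), both $S_T\eta_{t-T}$ and $S_t\xi$ are within $CT^{-1/p}$ of the constant $\bar\xi$, where $p=\max\{2,m+1\}$. Thus, for all $t\geq0$,
\[
\E_\xi\|\eta_t-S_t\xi\|_{-1}^2\leq C\beta+CT\beta^{-C}\vartheta^\gamma+CT^{-2/p}.
\]
Take $\beta=1/T$ equal to a sufficiently small positive power of $\vartheta$.
\end{proof}

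\begin{proof}[Proof of Theorem \ref{th:hydro}]
The assumptions give $\vartheta\to0$. Let $\rho_t=S_t\rho^{\rm ini}$. Each Fourier coefficient of $\eta_0-\rho^{\rm ini}$ tends to $0$ in probability, and $\|\eta_0-\rho^{\rm ini}\|_{L^2}\leq1$. So the masses converge and $\|\eta_0-\rho^{\rm ini}\|_{-1}\to0$, both in probability. By Theorem \ref{th:rate} and Proposition \ref{prop:PDE}(ii), $\|\eta_t-\rho_t\|_{-1}\to0$ in probability for every $t$.

Given $\delta>0$, use Proposition \ref{prop:PDE}(iv) to choose $\theta>0$ such that $\|S_s\varrho-\varrho\|_{-1}\leq\delta$ for all $s\leq\theta$ and $\varrho\in\cX$. Let $\tau$ be the first time at which $\|\eta_t-\rho_t\|_{-1}\geq4\delta$, and let $\tau'=\theta\lceil\tau/\theta\rceil$. Take $N$ large. On $\{\tau\leq T\}$, the strong Markov property and Theorem \ref{th:rate} show that $\|\eta_{\tau'}-S_{\tau'-\tau}\eta_\tau\|_{-1}\leq\delta$ with conditional probability at least $1/2$. In that case $\|\eta_{\tau'}-\rho_{\tau'}\|_{-1}\geq\delta$. Hence
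\[
\PP_{\mu_N}(\tau\leq T)\leq2\sum_{j=0}^{\lceil T/\theta\rceil}\PP_{\mu_N}\big(\|\eta_{j\theta}-\rho_{j\theta}\|_{-1}\geq\delta\big)\longrightarrow0 .
\]
Together with conservation of mass, this proves the theorem for smooth $G$, since $\pi^N_t(G)=\inner{\eta_t,G}+O(1/N)$. Continuous $G$ follow by uniform approximation.
\end{proof}

\section{Replacement lemmas}\label{sec:replace}

In this section $\xi$ is arbitrary, $t\leq T$, and $\I$ is defined by \eqref{defI}.

\subsection{Dirichlet forms}
Let $\mathsf p_s(\eta)=\PP_\xi(\eta_s=\eta)$ and
\[
\mathcal D_\alpha(s)=\sum_\eta|q_\alpha(\eta)|\Big(\sqrt{\mathsf p_s(\eta^\alpha)}-\sqrt{\mathsf p_s(\eta)}\Big)^2 .
\]
The entropy $-\sum_\eta\mathsf p_s\log\mathsf p_s$ lies in $[0,N^d\log2]$. Its derivative is at least $2N^2\sum_\alpha\mathcal D_\alpha(s)$, by symmetry of the rates and the inequality $(a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2$. This gives the usual bound on the entropy production \cite{GPV}:
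\begin{equation}\label{dirichlet}
\int_0^\infty\sum_\alpha\mathcal D_\alpha(s)\,\rmd s\leq N^{d-2}.
\end{equation}

\begin{Lemma}[Integration by parts]\label{lem:ibp}
Let $a_\alpha(s,\eta)$ be bounded measurable functions such that $a_\alpha(s,\eta^\alpha)=a_\alpha(s,\eta)$. Then
\[
\Big|\I\Big[N^{1-d}\sum_\alpha a_\alpha q_\alpha\Big]\Big|\leq\I\Big[N^{-d}\sum_\alpha a_\alpha^2|q_\alpha|\Big]^{1/2}.
\]
\end{Lemma}

\begin{proof}
The change of variables $\eta\mapsto\eta^\alpha$ gives
\[
\sum_\eta a_\alpha q_\alpha\mathsf p_s=\frac12\sum_\eta a_\alpha q_\alpha\big(\mathsf p_s(\eta)-\mathsf p_s(\eta^\alpha)\big).
\]
Factor the difference as a difference of squares. By the Cauchy--Schwarz inequality, the absolute value is at most $(\sum_\eta a_\alpha^2|q_\alpha|\mathsf p_s)^{1/2}\mathcal D_\alpha(s)^{1/2}$. Apply the Cauchy--Schwarz inequality again, in $\alpha$ and $s$, and use \eqref{dirichlet}.
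\end{proof}

\subsection{The one-block estimate}
We use the spectral gap of the symmetric simple exclusion process, see \cite{Q}. Let $\Sigma$ be the set of configurations with a given number of particles in a cube of side $n$, and let $g_\Sigma$ be the average of a function $g:\Sigma\to\R$. Then
\begin{equation}\label{gap}
\sum_{\eta\in\Sigma}(g(\eta)-g_\Sigma)^2\leq Cn^2\sum_{\eta\in\Sigma}\sum_{b}\big(g(\eta^b)-g(\eta)\big)^2,
\end{equation}
where $b$ runs over the bonds of the cube and $\eta^b$ is $\eta$ exchanged along $b$.

\begin{Lemma}[One-block estimate]\label{lem:oneblock}
If $K\leq\min\{\ell,L\}$ and $4L+1<N$, then
\[
\I\big[\|\phi*h_K-\Phi_K(\phi*\eta)\|_{L^1}\big]\leq CK^\nu\big(TL^{-1/2}+L^\nu N^{-2}\big).
\]
\end{Lemma}

\begin{proof}
Let $H_x=\sum_{k\leq K}F_k(\eta(x+A_k))$. This function depends on $K$ sites and is bounded by $M=CK^{1+|m|}$. Its Bernoulli mean $\Phi_K$ is therefore $2KM$-Lipschitz. Fix $u\in\T^d$. The quantity to be estimated at $u$ is
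\[
X(\eta)=\Big|\sum_xp_xH_x-\Phi_K\Big(\sum_xp_x\eta(x)\Big)\Big|\leq2M,
\]
where $(p_x)$ is a probability vector with $p_x\leq CL^{-d}$. It depends only on the sites of $\Lambda_u=\lfloor Nu\rfloor+\{-2L,\dots,2L\}^d$. Split $\Omega_N$ into classes $\Sigma$ by fixing the configuration outside $\Lambda_u$ and the number $j$ of particles inside. Let $\theta=j/|\Lambda_u|$.

We first bound the average $X_\Sigma$. Compare sampling with and without replacement: under the uniform law on $\Sigma$, any $2K$ coordinates in $\Lambda_u$ are within $CK^2L^{-d}$, in total variation, of independent Bernoulli$(\theta)$ variables. Also, for each $x$ there are at most $K^2$ sites $x'$ such that $x+A_K$ meets $x'+A_K$. So $\sum_xp_x(H_x-\Phi_K(\theta))$ has second moment at most $CM^2K^2L^{-d}$. Likewise, $\sum_xp_x(\eta(x)-\theta)$ has second moment at most $CL^{-d}$. Thus
\[
X_\Sigma\leq CKML^{-1/2}.
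\]
If $m>1$ and $j\leq r$, comparison with the empty configuration gives the pointwise bound $X\leq CKML^{-d}$ on $\Sigma$.

On every other class, let $g=\sqrt{\mathsf p_s}$. Since $g^2\leq2g_\Sigma^2+2(g-g_\Sigma)^2$,
\[
\sum_\Sigma Xg^2\leq2X_\Sigma\sum_\Sigma g^2+4M\sum_\Sigma(g-g_\Sigma)^2 .
\]
We bound the last sum by \eqref{gap} and Lemma \ref{lem:rates}(iii), and then add up the classes:
\[
\E_\xi X(\eta_s)\leq CKML^{-1/2}+CML^{2+d(|m|+1)}\sum_{\alpha\text{ with bond in }\Lambda_u}\mathcal D_\alpha(s).
\]
A given bond lies in $\Lambda_u$ for a set of $u$ of measure at most $CL^dN^{-d}$. Integrate in $u$ and $s$, and use \eqref{dirichlet}.
\end{proof}

\section{Energy estimate}\label{sec:energy}

Throughout this section $m\leq0$. Recall \eqref{defP}, and let
\[
Z_k=N^{-d}\sum_x\one_{\{\eta(x+A_k)=0\}},\qquad Z_0=1,
\]
so that $W=\sum_{1\leq k\leq\ell}w_kZ_k$. We begin with two bounds that hold for every configuration.

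\begin{Lemma}[Counting empty windows]\label{lem:count}
We have $R\leq C(1+W)$. If, for each $k$, the site $y_k$ belongs to $A_k$ or is a neighbour of $A_k$, then for all $K\geq1$,
\[
\sum_{K<k\leq\ell}w_kP_k(y_k)\leq CK^{-1/d}(1+W).
\]
\end{Lemma}

\begin{proof}
Let $k'=\lfloor k/16^d\rfloor$. By Lemma \ref{lem:weights}, $\sum_{k\leq\ell}w_kZ_{k'}\leq C(1+W)$. It is therefore enough to show that
\begin{equation}\label{counts}
R_k\leq Cw_kZ_{k'},\qquad P_k(y_k)\leq Ck^{-1/d}Z_{k'} .
\end{equation}
For $k<16^d$ this follows from Lemma \ref{lem:rates}(i) and $P_k\leq1$. Otherwise, let $n=\lfloor k^{1/d}\rfloor\geq16$ and $n'=\lfloor n/8\rfloor$. Then $Q_n\subset A_k\subset Q_{n+1}$ and $A_{k'}\subset Q_{n'}$.

If $q_{k,x,z,i}\neq0$, then by \eqref{Vcontains} the cube $x+\{1,\dots,n-1\}^d$ holds at most one particle. Fix two disjoint translates of $Q_{n'}$ in $\{1,\dots,n-1\}^d$. After translation by $x$, one of them is empty. With Lemma \ref{lem:rates}(i), this gives $R_k\leq4dw_kZ_{k'}$.

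For the second bound, represent $y=y_k$ by a point of $\{-1,\dots,n+1\}^d$. Let $\sigma\in\{-1,1\}^d$ have $i$-th coordinate $1$ exactly when the $i$-th coordinate of $y$ is at most $n/2$. Then $y+a\sigma\in Q_n$ for all integers $2\leq a\leq n/4$. Let $\mathcal S$ be the set of $x$ such that $x+y$ is occupied and $x+A_k$ is empty. If $x\in\mathcal S$, then $x+a\sigma\notin\mathcal S$ for these values of $a$. Hence the points
\[
x+a\sigma,\qquad x\in\mathcal S,\quad a\in[0,n/4]\text{ even},
\]
are distinct, and there are at least $n|\mathcal S|/8$ of them. Let $o=(\lfloor n/2\rfloor,\dots,\lfloor n/2\rfloor)$. For each such point, the cube $x+a\sigma+o+Q_{n'}$ lies in $x+Q_n$, so it is empty. Thus $n|\mathcal S|/8\leq N^dZ_{k'}$, which proves \eqref{counts}.
\end{proof}

\begin{Prop}\label{prop:energy}
For every integer $K\geq1$ and every $y\in\Z^d$,
\begin{equation}\label{slide}
\I\Big[\sum_{K<k\leq\ell}w_kP_k(y)\Big]\leq CK^{-1/d}\,\I[1+W]+\frac{|y|_1}{N}\,\I[R]^{1/2}.
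\end{equation}
Moreover, if $\bar\xi\geq\beta>0$, $T\geq1$ and $t\leq T$, then $\I[1+W+R]\leq CT\beta^{-C}$.
\end{Prop}

\begin{proof}
For any site $y'$, a shift of the summation variable and Lemma \ref{lem:grad} give
\begin{equation}\label{step}
w_k\big(P_k(y')-P_k(y'+e_i)\big)=N^{-d}\sum_x\sum_{z\in A_k}\eta(x+y'+e_i)\,q_{k,x,z,i}.
\end{equation}
Suppose that neither $y'$ nor $y'+e_i$ belongs to $A_k$ modulo $N$. Then $x+y'+e_i$ is not on the bond of any move $(k,x,z,i)$. The coefficients in \eqref{step} then satisfy the hypothesis of Lemma \ref{lem:ibp}.

Take a nearest-neighbour path $0=y^{0},y^{1},\dots,y^{J}=y$ with $J=|y|_1$. Since $0\in A_k$, there is a last index $j(k)$ such that $y^{j(k)}\in A_k$ modulo $N$. If $j(k)=J$, then $P_k(y)=0$. Otherwise,
\[
P_k(y)=P_k(y^{j(k)+1})+\sum_{j(k)<j<J}\big(P_k(y^{j+1})-P_k(y^{j})\big).
\]
Multiply by $w_k$, sum over $K<k\leq\ell$, and apply $\I$. By Lemma \ref{lem:count}, the first terms contribute at most $CK^{-1/d}\,\I[1+W]$. For each fixed $j$, apply \eqref{step} and Lemma \ref{lem:ibp} to the sum over all $k$ with $j(k)<j$. Its contribution is at most $N^{-1}\I[R]^{1/2}$. This proves \eqref{slide}.

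The average of $P_k(y)$ over $y\in Q_N$ equals $\bar\xi Z_k$. Let $X=\I[1+W]$, which is finite. We average \eqref{slide} over $y\in Q_N$, and use $R\leq C(1+W)$ and $\sum_{k\leq K}w_k\leq CK^{1-m}$. This gives
\[
\beta X\leq CTK^{1-m}+CK^{-1/d}X+CX^{1/2}.
\]
With $K=\lceil(2C/\beta)^d\rceil$, the middle term is at most $\beta X/2$. Hence $X\leq CT\beta^{-C}$, and the same bound holds for $\I[R]$.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:weights}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
The case $m=1$ is trivial. For $\theta>0$, the numbers
\[
\left|\binom{-\theta}{j}\right|=\frac{\Gamma(j+\theta)}{\Gamma(\theta)\,j!}
\]
are comparable to $(j+1)^{\theta-1}$, and $\sum_{j\geq0}|\binom{-\theta}{j}|(1-\rho)^j=\rho^{-\theta}$ for $\rho\in(0,1]$.

For $m<1$, take $\theta=1-m$. This gives the bounds on $w_k$ and the first identity. The second follows by integrating from $\rho$ to $1$.

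For $m>1$, take $\theta=r+1-m$. The bounds on $w_k$ follow because $\binom{k-1}r$ is comparable to $k^r$. For $k>r$,
\[
\frac{\rmd}{\rmd\rho}\PP\big(\Bin(k-1,\rho)\geq r\big)=r\binom{k-1}{r}\rho^{r-1}(1-\rho)^{k-1-r}.
\]
Multiplying by $kw_k$ and summing gives $(m-1)\rho^{r-1}\rho^{-\theta}=(m-1)\rho^{m-2}$. All terms are non-negative, so we may integrate twice from $0$ to $\rho$. This gives both identities, since the derivative of $\E(\Bin(k,\rho)-r)_+$ is $k\,\PP(\Bin(k-1,\rho)\geq r)$.
\end{proof}

\section{PDE results}\label{app:PDE}

Let $g$ be bounded and $\psi$ integrable on $[0,T]\times\T^d$. Suppose that $\partial_tg=\Delta\psi$ in the integrated sense of Definition \ref{def:weak}. Then $\bar g$ is constant in time, and
\begin{equation}\label{identity}
\tfrac12\|g_t\|_{-1}^2=\tfrac12\|g_0\|_{-1}^2-\int_0^t\inner{g_s-\bar g,\psi_s}\,\rmd s .
\end{equation}
Indeed, this is a direct computation once $g$ and $\psi$ have been mollified in space. We can then remove the mollifier, because the mollified $\psi$ converges in $L^1$ and the mollified $g$ converges boundedly almost everywhere.

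\begin{Prop}\label{prop:PDE}
Let $m\in\R$ and $\varrho,\varrho'\in\cX$.
\begin{enumerate}[(i)]
\item If $\bar\varrho>0$, there is a unique weak solution $S_t\varrho$ starting from $\varrho$. It has mass $\bar\varrho$ and is bounded below by $\operatorname{ess\,inf}\varrho$. The maps $S_t$ form a semigroup.
\item $\|S_t\varrho-S_t\varrho'\|_{-1}\leq\|\varrho-\varrho'\|_{-1}+2|\bar\varrho-\bar\varrho'|^{1/2}$.
\item $\|S_t\varrho-\bar\varrho\|_{-1}\leq Ct^{-1/p}$, where $p=\max\{2,m+1\}$.
\item $\sup_{\varrho\in\cX}\|S_t\varrho-\varrho\|_{-1}\to0$ as $t\to0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $\rho,\rho'$ be weak solutions of equal mass. Apply \eqref{identity} to $g=\rho-\rho'$ and $\psi=\Phi(\rho)-\Phi(\rho')$. Since $\Phi$ is increasing, $\|\rho_t-\rho_t'\|_{-1}$ is non-increasing. This gives uniqueness, and hence the semigroup property once existence is known. Taking $\rho'$ constant, we also get
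\begin{equation}\label{dissipation}
\int_0^\infty\inner{\rho_s-\bar\rho,\Phi(\rho_s)-\Phi(\bar\rho)}\,\rmd s\leq1 .
\end{equation}

For existence we use the following classical facts, see \cite{LSU} and \cite[Chapter 3]{Vaz}. For smooth data with values in $[\beta,1]$, $\beta>0$, the equation is uniformly parabolic and has a global classical solution with values in $[\beta,1]$. For two such solutions, $\|(\rho_t-\rho'_t)_+\|_{L^1}$ is non-increasing. By approximation in $L^1$, every datum with values in $[\beta,1]$ has a weak solution with the same two properties.

For general $\varrho$, the solutions $\rho^\beta$ starting from $\max\{\varrho,\beta\}$ decrease to a limit $\rho$ as $\beta\downarrow0$. The integrand of \eqref{dissipation} for $\rho^\beta$ is non-negative. On $\{\rho^\beta\leq\bar\varrho/2\}$ it is at least $\frac12\bar\varrho\,(\Phi(\bar\varrho)-\Phi(\rho^\beta))$. So $\Phi(\rho^\beta)$ is bounded in $L^1([0,T]\times\T^d)$, and it converges in $L^1$ to $\Phi(\rho)$ by monotone convergence. Hence $\rho$ is a weak solution. The construction also shows that $S_t$ is a contraction in $L^1$.

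(ii) Suppose that $\bar\varrho\leq\bar\varrho'$ and $\bar\varrho'>0$. The function $\varrho''=(\bar\varrho/\bar\varrho')\varrho'$ has the mass of $\varrho$, and $\|\varrho'-\varrho''\|_{L^1}=\bar\varrho'-\bar\varrho$. Use the contraction in $H^{-1}$ for $\varrho,\varrho''$, the contraction in $L^1$ for $\varrho',\varrho''$, and the bound $\|g\|_{-1}^2\leq\|g\|_{L^1}$ for $|g|\leq1$.

(iii) We have $(a-b)(\Phi(a)-\Phi(b))\geq c|a-b|^p$ on $(0,1]^2$. Since $\|S_t\varrho-\bar\varrho\|_{-1}$ is non-increasing, \eqref{dissipation} gives $ct\|S_t\varrho-\bar\varrho\|_{-1}^p\leq1$.

(iv) Fix $\beta\in(0,1)$. If $\bar\varrho<\beta$, then $\|S_t\varrho-\varrho\|^2_{-1}\leq2\beta$. Otherwise, $v_t=S_t((1-\beta)\varrho+\beta\bar\varrho)$ is at least $\beta^2$ and stays within $\beta$ of $S_t\varrho$ in $H^{-1}$. By \eqref{identity}, $\|v_t-v_0\|_{-1}^2\leq2t\sup_{[\beta^2,1]}|\Phi|$. Let $t\to0$ and then $\beta\to0$.
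\end{proof}

\end{document}
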